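# Exact low-frequency resistance of a trapped Fermi gas in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conductivity of trapped lattice fermions is usually interpreted with a single damping rate, which in the current kinetic model gives a frequency-independent resistance. We determine the low-frequency response of the underlying linearized Boltzmann equation, with the full collision integral and no ansatz for the distribution. At any temperature and any nonzero interaction, the resistance diverges as $\ln^{5/2}(1/\omega)$, and we obtain the coefficient exactly. The divergence comes from Bloch-oscillating atoms in the wings of the cloud. For a dilute gas in a weak trap it is preceded by a plateau, which we find in closed form. At high temperature the plateau is $5/8$ of the local-density value. We also show that the product of spectral weight and transport time does not bound the conductivity. The asymptotic laws are proved by matching upper and lower bounds.

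---

Atoms in an optical lattice form a conductor whose resistance comes from interparticle collisions alone. It can be measured by shaking the confining trap and recording the centre of mass [1–3]. Anderson *et al.* [1] extracted from such spectra a spectral weight $S$ and a damping rate $\Gamma$, and related both to the uniform Hubbard model by a local-density argument valid at high frequency. Corapi *et al.* [4] extended the measurement to strong interactions. They treated the Boltzmann equation, with the two-body $\mathcal T$ matrix, by assuming that the distribution shifts rigidly in phase space. This gives a resistance $\Gamma/S$ at every frequency. They left deformations of the distribution as an open problem.

In this Letter, we include all deformations and find the low-frequency resistance exactly. Collisional damping has previously been calculated by moment and variational methods [4–6]. Atoms in the wings are known to be localized by Bragg reflection [7], to move through collisions [8], and to equilibrate slowly in relaxation-time simulations [10]. Density-dependent diffusion and its coupling to heat flow were studied in expanding and tilted clouds [9,11], and algebraic relaxation has been investigated for confined gases without a lattice [12]. To our knowledge, the resulting laws for the global resistance, Eqs. (6) and (9), are new. They are theorems about the kinetic equation, proved in the Supplemental Material.

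We consider a balanced spin mixture in a cubic lattice, with $\hbar=k_B=a_L=1$ and $\beta=1/T$. The single-particle energy is $E=\epsilon+V$, where $\epsilon=-2t\sum_\alpha\cos k_\alpha$, $V=\kappa r^2/2$ and $\kappa=m\omega_0^2$. The velocity is $\mathbf v=\nabla_k\epsilon$, and the equilibrium distribution is $f=(e^{\beta E}/\zeta+1)^{-1}$. Let $\int_k$ denote a Brillouin-zone average, and define

$$\int_{\rm coll}=\int_{k_1,k_2,k_3}2\pi|\mathcal T|^2\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4),\qquad \mathbf k_4=\mathbf k_1+\mathbf k_2-\mathbf k_3 .$$

For interaction $U\neq0$, the amplitude $\mathcal T$ may be either the Born value $U$, as in Ref. [1], or the full two-body amplitude of Ref. [4].

Write the perturbation as $\delta f=w\phi$, with $w=\beta f(1-f)$. Under a uniform force $F$ along $x$, the linearized Boltzmann equation in time $\tau$ is

$$\partial_\tau\phi+\Lambda\phi+C\phi=Fv_x,\qquad \Lambda=\mathbf v\cdot\nabla_r-\kappa\,\mathbf r\cdot\nabla_k. \tag{1}$$

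In the scalar product $\langle\phi,\psi\rangle=2\int d^3r\int_k w\,\phi^*\psi$, the operator $\Lambda$ is skew-adjoint. The collision operator $C$ is self-adjoint, with

$$Q(\phi)\equiv\langle\phi,C\phi\rangle=\frac\beta2\int d^3r\int_{\rm coll}f_1f_2(1-f_3)(1-f_4)\,|\phi_1+\phi_2-\phi_3-\phi_4|^2. \tag{2}$$

The global conductivity is $\sigma(z)=\langle v_x,(z+\Lambda+C)^{-1}v_x\rangle$, and $\rho=1/\sigma$. Real frequencies correspond to $z=-i\omega+0$, while $z=s>0$ describes a force growing as $e^{s\tau}$.

Removing the capacitance of the trap leaves the impedance

$$Z(z)=\rho(z)-\frac{\kappa}{Nz}, \tag{3}$$

whose real part at real frequencies is the measured $\operatorname{Re}\rho$. The rigid-shift model restricts $\phi$ to the span of $x$ and $v_x$. It gives $Z=(\Gamma+z)/S$, with $S=\langle v_x,v_x\rangle$ and $\Gamma=Q(v_x)/S$.

An exact expression follows from $v_x=\Lambda x$, $Cx=0$ and $\chi\equiv\langle x,x\rangle=N/\kappa$. Applying the resolvent identity twice gives $\sigma=\chi z-z^2M$, and therefore

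$$Z=\frac{M}{\chi(\chi-zM)},\qquad M(z)=\langle x,(z+\Lambda+C)^{-1}x\rangle. \tag{4}$$

Here $M/\chi$ is the Laplace transform of $X(\tau)/X(0)$, the relaxation of the centre of mass after a small step of the trap.

Our first result involves one collision integral,

$$K=4\int_{\rm coll}\left[\cosh\frac{\epsilon_1-\epsilon_2}{2T}-\cosh\frac{\epsilon_3-\epsilon_4}{2T}\right]^2 . \tag{5}$$

**Result 1.** *Fix $T,\zeta,\kappa>0$ and $U\ne0$, and let $\ell=\ln(t/s)$. Then $0<K<\infty$, and as $s\to0$,*

$$Z(s)\simeq\frac{32\pi}{15}\,\frac{\kappa^2}{N^2TK}\left(\frac{2T\ell}{\kappa}\right)^{5/2}. \tag{6}$$

*For any fixed $c>1$, the average of $\operatorname{Re}\rho(\omega)$ over $s<\omega<cs$ obeys the same law.*

The symbol $\simeq$ means that the ratio tends to one. The trapped cloud thus has no finite dc resistance. Its mean relaxation time is infinite, and $X(\tau)$ cannot decay as fast as $\tau^{-1}\ln^a\tau$ for any $a<3/2$.

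The mechanism is a cancellation of densities. A distant atom oscillates about a point on one side of the trap until it collides. A shell of density $n(r)$ carries weight proportional to $nx^2$ and relaxes in a time proportional to $1/n$. Each shell therefore contributes in proportion to $x^2$, out to the radius $R=\sqrt{2T\ell/\kappa}$ where collisions become slower than the drive. This produces $\int_{r<R}x^2d^3r=4\pi R^5/15$.

For a nondegenerate cloud with total peak filling $n_0$, Eq. (6) becomes

$$NZ(s)\simeq\frac{64}{15\sqrt\pi}\,\frac{\kappa}{n_0K}\,\ell^{5/2}. \tag{7}$$

In the Born regime this scales as $U^{-2}$, whereas $\Gamma/S$ scales as $U^2$. For $T\gg t$ we have $K\simeq T^{-4}\int_{\rm coll}(\epsilon_1\epsilon_2-\epsilon_3\epsilon_4)^2$. At fixed $\kappa$ and $n_0$, the coefficient in Eq. (7) then grows as $T^4$, while $N\Gamma/S$ grows as $T$.

Our second result concerns a weak trap in the Maxwell–Boltzmann limit, where $f=\zeta e^{-\beta E}$ and Pauli factors are dropped. The uniform gas then has a density-independent matrix $L_{ij}$ of dc transport coefficients for particles ($i=0$) and kinetic energy ($i=1$), given in Eq. (S9). Its conductivity is $\sigma_{\rm dc}=L_{00}$. Let $h=T+\bar\epsilon$, where $\bar\epsilon$ is the mean band energy. Define a thermoelectric parameter and the Lorenz number by

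$$\vartheta=\frac{h-L_{01}/L_{00}}{T},\qquad \mathcal L=\frac{L_{00}L_{11}-L_{01}^2}{T^2L_{00}^2}.$$

Rigid motion through the local resistivity would give

$$Z_{\rm loc}=\frac{1}{N^2\sigma_{\rm dc}}\int n^2\,d^3r\;\le\;\frac{\Gamma}{S}, \tag{8}$$

where $n$ counts both spins.

**Result 2.** *For Maxwell–Boltzmann statistics, fix $t,T,\zeta,U$. Let $\kappa\to0$ and $s\to0$ such that $s/\kappa\to0$ and $\kappa\ell^{5/2}\to0$. Then*

$$\frac{Z(s)}{Z_{\rm loc}}\to\Phi=\frac13+\frac{2}{3\sqrt\pi}\int_0^\infty dy\,\sqrt y\,e^{-y}\,\frac{(\vartheta y-2)^2}{\mathcal Ly^2+2}. \tag{9}$$

*The same holds for the average of $\operatorname{Re}\rho$ over $s<\omega<cs$. As $T/t\to\infty$, $\Phi\to5/8$.*

The factor $\Phi$ differs from one because current can circulate through the dilute exterior, which conducts as well as the core. The term $1/3$ is the cost of the longitudinal part of the particle flow. The integral is the extra cost of conserving energy locally. As a check, the Galilean values $\vartheta=\mathcal L=0$ give $\Phi=1$, the value for rigid motion.

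Finally, Ref. [1] proposed that the product of spectral weight and transport time bounds the low-frequency conductivity from above. This fails for Eq. (1).

**Result 3.** *For Maxwell–Boltzmann statistics, at fixed $t,T,\zeta,U$ and $s>0$,*

$$\lim_{\kappa\to0}\frac{\sigma(s)}{S/\Gamma}\ge\int\frac{d^3\xi}{(2\pi)^{3/2}}\frac{1}{2^{3/2}+(s/\Gamma)e^{\xi^2/2}} . \tag{10}$$

*The right side grows as $\sqrt{2/9\pi}\,\ln^{3/2}(\Gamma/s)$ when $s\to0$. Hence $\sup_\omega\operatorname{Re}\sigma(\omega)$ exceeds $S/\Gamma$ by an unbounded factor as $\kappa\to0$.*

*Discussion —* These results leave intact the high-frequency meaning of $S$ and $\Gamma$ found in Ref. [1]. The rigid-shift model also has the correct leading reactance at low frequency. Its low-frequency resistance, however, errs in both directions. In a hot gas in a weak trap, the plateau is at most $5/8$ of $\Gamma/S$, and at still lower frequency the resistance exceeds any constant. Equation (9) supplies the conversion needed to compare a measured plateau with a calculation for the uniform gas.

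We have not derived Eq. (1) from the Hubbard Hamiltonian. It omits bound pairs and mean-field shifts. It also requires many atoms near the radius $R$ and $\kappa R\ll t$, so in a finite sample we expect the divergence to be cut off once $\ell$ is of order $\ln N$. The limits are approached slowly, and we do not claim that the near-resonant data of Refs. [1,4] have reached them. The reversed dependence on $U$ in Eq. (7) offers a test at lower drive frequencies.

In summary, the resistance of a trapped lattice gas is governed at low frequency by deformations of its distribution. Backflow and heat conduction fix a plateau, and the slowly relaxing wings produce a logarithmic divergence. Two-dimensional lattices and the crossover between these regimes are natural next problems.

---

# Supplemental Material

## A. The local collision operator

Define $C_0$ on $L^2$ of the Brillouin zone by

$$Q_0(\phi)=\int_k\phi^* C_0\phi=\int_{\rm coll}e^{-\beta(\epsilon_1+\epsilon_2)}|\phi_1+\phi_2-\phi_3-\phi_4|^2 .$$

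We show that **$C_0$ is bounded, has kernel $\mathrm{span}\{1,\epsilon\}$, and has a spectral gap.**

Put $\mathbf k_{1,2}=\mathbf P/2\pm\mathbf p$ and $\lambda_\alpha=\cos(P_\alpha/2)\ge0$. The pair energy is $e=-4t\sum_\alpha\lambda_\alpha\cos p_\alpha$. The full amplitude [4] is

$$\mathcal T^{-1}=U^{-1}-\mathcal I,\qquad \mathcal I=-i\int_0^\infty d\tau\,e^{ie\tau}\prod_\alpha J_0(4t\lambda_\alpha\tau).$$

The density of pair states at fixed $\mathbf P$ is $D=-\operatorname{Im}\mathcal I/\pi$. The bound $|J_0(x)|\le\min(1,|x|^{-1/2})$ and Hölder's inequality give

$$\pi D\le|\mathcal I|\le{\rm const}\prod_\alpha\lambda_\alpha^{-1/3}. \tag{S1}$$

*Boundedness.* By symmetry among the four momenta, it suffices to bound $\int_{k_2}|\mathcal T|^2D$ uniformly in $\mathbf k_1$. In the Born case this follows from (S1). For the full amplitude, $|\mathcal T|^2D\le1/(\pi^2D)$, so we need a lower bound on $D$. Let

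$$\eta=1-\frac{|\sum_\alpha\lambda_\alpha\cos p_\alpha|}{\sum_\alpha\lambda_\alpha}\ge\frac16\sum_\alpha\lambda_\alpha\sin^2p_\alpha .$$

Measure the energy from the nearer band edge. Then $4tD$ is the probability density of $u_1+u_2+u_3$ at the value $\eta\sum_\alpha\lambda_\alpha$. The $u_\alpha\in(0,2\lambda_\alpha)$ are independent, with densities at least $(2\pi^2\lambda_\alpha u_\alpha)^{-1/2}$.

Take $\lambda_1$ largest, and restrict $u_\alpha$ to $(\eta\lambda_\alpha/2,\eta\lambda_\alpha)$ for $\alpha=2,3$. Each restriction has probability at least $\sqrt{\eta/8}/\pi$. The required $u_1$ lies in $(\eta\lambda_1,2\eta\lambda_1)$, where its density is at least $1/(2\pi\sqrt\eta)$. Thus $D\ge{\rm const}\sqrt\eta$, and

$$1/D\le{\rm const}\prod_\alpha\lambda_\alpha^{-1/6}|\sin p_\alpha|^{-1/3}.$$

By Cauchy–Schwarz, this is integrable over $\mathbf k_2$ uniformly in $\mathbf k_1$.

*Gap.* By (S1), $e^{-\beta e}|\mathcal T|^2$ is bounded below by a continuous, bounded function of $\mathbf P$ that is positive almost everywhere. It suffices to prove the gap with this smaller weight. Expanding the square gives a multiplication operator plus integral operators.

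The multiplier is continuous, by (S1) and dominated convergence, and is strictly positive. The kernels are bounded by constants times

$$\prod_\alpha\Big|\cos\frac{k_{1\alpha}+k_{2\alpha}}2\Big|^{-1/3}\quad\text{or}\quad\prod_\alpha\Big|\sin\frac{k_{1\alpha}-k_{3\alpha}}2\Big|^{-1/3}.$$

The second bound is (S1) applied to $\epsilon_2-\epsilon_4$ at fixed momentum transfer. Both kernels are square integrable, so the integral operators are compact. By Weyl's theorem, zero is an isolated eigenvalue.

Its eigenfunctions are collision invariants. Spohn [13] proved that in dimension $d\ge2$ every integrable collision invariant has the form $a+b\epsilon$, provided the smooth periodic dispersion has a Hessian that is singular only on a set of codimension at least one. Our dispersion satisfies this condition, which completes the proof.

It follows that $C$ is bounded. Also, Eq. (5) is the same as $K=Q_0(e^{\beta\epsilon})$, so $0<K<\infty$.

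## B. Variational bounds

We use the standard two-sided bounds for a non-self-adjoint resolvent [14], and include their proof. For $s>0$ and real functions, let $\|\phi\|_\pm^2=\langle\phi,(s+C)^{\pm1}\phi\rangle$. For $\phi,\psi$ in the domain of $\Lambda$,

$$2\langle x,\phi\rangle-\|\phi\|_+^2-\|\Lambda\phi\|_-^2\;\le\;M(s)\;\le\;\|x-\Lambda\psi\|_-^2+\|\psi\|_+^2. \tag{S2}$$

Indeed, let $\phi_s=(s+C+\Lambda)^{-1}x$, so that $M=\|\phi_s\|_+^2$. Then $2\langle\phi_s,\Psi\rangle\le M+\|\Psi\|_-^2$ for every $\Psi$. The choice $\Psi=(s+C-\Lambda)\phi$ gives the lower bound. The choice $\Psi=x+(s+C-\Lambda)\psi$ gives the upper bound.

Since $C$ is local in space, $\|\Psi\|_-^2$ is an integral over $\mathbf r$. We estimate its density in two ways. One is simply $(s+C)^{-1}\le1/s$.

For the other, write $w\Psi=\beta\zeta e^{-\beta V}H$, and suppose that $\int_kH=\int_k\epsilon H=0$ at the point $\mathbf r$. The density of $Q$ is at most $(\beta/2)\zeta^2e^{-2\beta V}Q_0$, and at least this quantity times $(1+\zeta e^{6\beta t-\beta V})^{-4}$. Maximizing $2\langle\Psi,\phi\rangle-Q(\phi)$ locally therefore bounds the density of $\|\Psi\|_-^2$ by

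$$8\beta\,[1+O(e^{-\beta V})]\,Q_0^*(H),\qquad Q_0^*(H)=\int_kHC_0^{-1}H. \tag{S3}$$

By Sec. A, $Q_0^*$ is a bounded form on such $H$. For Maxwell–Boltzmann statistics the bracket equals one.

## C. Proof of Result 1

Let $R^2=2T\ell/\kappa$, so that $e^{-\beta V(R)}=s/t$. We prove

$$M(s)\simeq\frac{8\beta}{K}\,\frac{4\pi R^5}{15}. \tag{S4}$$

Then $sM\to0$, and Eq. (4) gives Eq. (6).

**Lower bound.** In the spirit of Mazur's bound [15], we use a constant of the collisionless motion. The energy $E_x=\kappa x^2/2-2t\cos k_x$ is conserved by that motion. When $E_x>2t$, so is the sign of $x$. Define $\bar x={\rm sgn}(x)\sqrt{2E_x/\kappa}$ for $E_x>2t$, and $\bar x=0$ otherwise. Then $\bar x-x=O[1/(1+|x|)]$. Take

$$\phi=\frac{4}{\zeta K}\,\bar x\,e^{\beta E}\,\mathbf 1[E<T\ell].$$

This function is square integrable and invariant under the flow, so $\Lambda\phi=0$. With $I=4\pi R^5/15$,

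$$\langle x,\phi\rangle=\frac{8\beta}KI+O(R^3),\qquad Q(\phi)\le\frac{8\beta}KI+O(R^3),\qquad s\langle\phi,\phi\rangle=O(R^3).$$

In the first two estimates, replacing $\bar x$ by $x$ changes the integrands by $O(1)$. The cutoff depends on $\mathbf k$ only in the shell $|V-T\ell|\le6t$, whose volume is $O(R)$. The third estimate uses $\int_0^Rr^4e^{\beta V}dr=O(R^3t/s)$. Equation (S2) now gives $M\ge8\beta I/K-O(R^3)$.

**Upper bound.** Set $\psi=\tilde\psi/(1-f)^2$. For $\Psi=x-\Lambda\psi$, the function in (S3) is

$$H=e^{-\beta\epsilon}\big[(1-f)^2x-\Lambda\tilde\psi\big]. \tag{S5}$$

We construct $\tilde\psi$ so that $H$ is orthogonal to $1$ and $\epsilon$ at every point and is nearly optimal at large $r$.

*Step 1: the leading term.* Let $H_0=C_0e^{\beta\epsilon}/K$. It is orthogonal to $1$ and $\epsilon$, and $Q_0^*(H_0)=1/K$. The function $G=e^{\beta\epsilon}H_0-1$ has zero mean and cubic symmetry. In terms of its Fourier coefficients, define

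$$\psi_0(\hat{\mathbf r},\mathbf k)=\frac{\hat r_x}{\kappa}\sum_{0<|\mathbf m|\le m_0}G_{\mathbf m}e^{i\mathbf m\cdot\mathbf k}\,\frac{-i\,\hat{\mathbf r}\cdot\mathbf m}{(\hat{\mathbf r}\cdot\mathbf m)^2+\delta^2},$$

$$\hat H=e^{-\beta\epsilon}\,(\hat r_x+\kappa\,\hat{\mathbf r}\cdot\nabla_k\psi_0).$$

As $\delta\to0$ and $m_0\to\infty$, dominated convergence gives $\hat H\to\hat r_xH_0$ in mean square over directions and momenta.

The moments $\int_k\epsilon^j\hat H$, for $j=0,1$, are therefore small in mean square. We cancel them exactly by adding $[a_0(\hat{\mathbf r})+a_1(\hat{\mathbf r})\epsilon]\,\hat{\mathbf r}\cdot\mathbf v$ to $\psi_0$. Integration by parts shows that this changes the moments by

$$-\kappa\int_kv_x^2\,(a_0+a_1\epsilon)\,\frac{d}{d\epsilon}\big(\epsilon^je^{-\beta\epsilon}\big).$$

The two derivatives span $e^{-\beta\epsilon}\{1,\epsilon\}$. The resulting $2\times2$ system is therefore invertible, and its matrix is independent of $\hat{\mathbf r}$.

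We thus obtain a smooth $\psi_0$ for which $\hat H$ has vanishing moments and is arbitrarily close to $\hat r_xH_0$. It is odd under $(x,k_x)\to(-x,-k_x)$. Fix this $\psi_0$.

*Step 2: exact local conservation.* Let $\theta(r)$ be a smooth cutoff that vanishes near the origin and equals one for $r\ge1$. Inserting $\theta\psi_0$ into (S5) leaves the moments

$$\mu_j(\mathbf r)=\int_k\epsilon^je^{-\beta\epsilon}\big[(1-f)^2x-\Lambda(\theta\psi_0)\big].$$

These are smooth and odd in $x$. Their terms of order $r$ cancel by Step 1, so they and their gradients are $O[1/(1+r)]$.

Add $\psi_1=[b_0(\mathbf r)+b_1(\mathbf r)\epsilon]v_x$, and put $p_j=\int_k\epsilon^je^{-\beta\epsilon}v_x\psi_1$. The map $(b_0,b_1)\mapsto(p_0,p_1)$ is a constant invertible matrix. The moments of $H$ vanish if

$$(\partial_x-\beta\kappa x)p_0=\mu_0,\qquad(\partial_x-\beta\kappa x)p_1=\mu_1-\kappa xp_0. \tag{S6}$$

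For a source $\mu$ that is odd in $x$, an even solution of $(\partial_x-\beta\kappa x)p=\mu$ is

$$p=-e^{\beta\kappa x^2/2}\int_{|x|}^\infty e^{-\beta\kappa x'^2/2}\mu\,dx'. \tag{S7}$$

Suppose $\mu$ and its transverse derivatives are $O[1/(1+r)]$. Then $p$ and its transverse derivatives are $O[1/((1+r)(1+|x|))]$. Hence $xp$ is again an admissible source, and $\partial_xp=O[1/(1+r)]$.

Applying (S7) twice solves (S6), with $b_j$ and $\nabla b_j$ of order $1/(1+r)$. In particular, $\Lambda\psi_1=O(1)$.

*Step 3: the estimate.* With $\tilde\psi=\theta\psi_0+\psi_1$, both moments of $H$ vanish everywhere, and $H=r\hat H+O(1)$. The function $\psi$ is smooth and bounded, and $\Lambda\psi=O(1+r)$. It is therefore admissible in (S2), with $\|\psi\|_+^2=O(1)$.

Use (S3) for $r<R$ and the bound $1/s$ for $r>R$. The outer region contributes $O(s^{-1}\int_R^\infty r^4e^{-\beta V}dr)=O(R^3)$. Therefore

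$$M(s)\le\frac{8\beta R^5}{5}\int d\Omega\;Q_0^*(\hat H)+O(R^4). \tag{S8}$$

Let $s\to0$, and then let $\hat H\to\hat r_xH_0$. The angular integral tends to $4\pi/(3K)$, which proves (S4).

**Real frequencies.** For $\operatorname{Re}z>0$, the functions $\sigma$ and $\rho$ are analytic with positive real part. The Herglotz representation of $\rho$ has a pole at zero of weight $\lim_{s\to0}(\chi-sM)^{-1}\ge\kappa/N$. Subtracting $\kappa/(Nz)$ therefore leaves $\operatorname{Re}Z\ge0$.

The functions $z\mapsto Z(sz)/Z(s)$ thus form a normal family. By Eq. (6) they tend to one for real $z>0$, and hence, by Vitali's theorem, throughout the half-plane. Their boundary measures then converge to Lebesgue measure on bounded intervals. This is the statement about frequency averages, with $\operatorname{Re}\rho\,d\omega$ understood as the boundary measure. ∎

## D. Proof of Result 2

The transport matrix is

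$$L_{ij}=8\beta\int_k(\epsilon^ie^{-\beta\epsilon}v_x)\,C_0^{-1}(\epsilon^je^{-\beta\epsilon}v_x),\qquad i,j=0,1. \tag{S9}$$

It is positive definite by Sec. A. The density of $\langle v_x,v_x\rangle$ is $Sn/N$, and by Cauchy–Schwarz its square is at most $L_{00}$ times the density of $Q(v_x)$. Integrating over space gives the inequality in Eq. (8).

Let $\mathcal K$ be the space of square-integrable pairs of vector fields $(\mathbf u,\mathbf g)$ with $\nabla\times\mathbf g=0$ and $\nabla\times\mathbf u=\kappa\,\mathbf r\times\mathbf g$. Define

$$\kappa^2M_h=\max_{\mathcal K}\int d^3r\,\big[2n(u_x+hg_x)-L_{00}\mathbf u^2-2L_{01}\mathbf u\cdot\mathbf g-L_{11}\mathbf g^2\big]. \tag{S10}$$

We first evaluate $M_h$ and then show that $M\simeq M_h$.

**Evaluation.** With $\mathbf u'=\mathbf u+(L_{01}/L_{00})\mathbf g$, the integrand becomes

$$2n(u'_x+\vartheta Tg_x)-L_{00}(\mathbf u'^2+\mathcal LT^2\mathbf g^2).$$

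Pass to Fourier space, denoted by a tilde. The longitudinal part of $\mathbf u'$ is unconstrained and contributes $\int n^2d^3r/(3L_{00})$. The constraints give $\tilde{\mathbf g}=i\mathbf q\tilde b$ and $\tilde{\mathbf u}'_\perp=-i\kappa(\nabla_q\tilde b)_\perp$.

The quadratic form is rotation invariant, and only the spherical harmonic $\tilde b=-i\gamma(q)q_x/q$ couples to the source. For this harmonic,

$$\tilde{\mathbf g}=\gamma q_x\hat{\mathbf q},\qquad\tilde{\mathbf u}'_\perp=-\frac{\kappa\gamma}{q}\,(\mathbf e_x-\hat{\mathbf q}\hat q_x).$$

After angular averaging, its contribution is

$$\frac13\int\frac{d^3q}{(2\pi)^3}\left[2\tilde n\gamma\Big(\vartheta Tq-\frac{2\kappa}q\Big)-L_{00}\gamma^2\Big(\mathcal LT^2q^2+\frac{2\kappa^2}{q^2}\Big)\right].$$

Maximize over $\gamma(q)$, set $y=Tq^2/\kappa$, and use $\tilde n^2\propto e^{-y}$. The result is

$$(\kappa/N)^2M_h=\Phi Z_{\rm loc}.$$

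The maximizing fields have bounded Fourier transforms with Gaussian decay, so they are smooth and bounded. They are $\kappa$-independent functions of $\boldsymbol\xi=\mathbf r/R_T$, where $R_T=\sqrt{T/\kappa}$. In particular, $M_h\propto R_T^7$.

**Lower bound.** Write the maximizer as $\mathbf g=\nabla b$ and $\mathbf u=\nabla a-\kappa\mathbf rb$. The functions $a$ and $b$ grow at most polynomially. Take $\phi=(a+b\epsilon)/\kappa$. Then

$$Q(\phi)=0,\qquad\kappa\Lambda\phi=\mathbf v\cdot(\mathbf u+\epsilon\mathbf g),\qquad\kappa^2\langle x,\phi\rangle=\int n(u_x+hg_x)\,d^3r.$$

The last identity uses $\kappa xn=-T\partial_xn$ and integration by parts. Equations (S2) and (S3) give

$$M\ge M_h-s\langle\phi,\phi\rangle=M_h-O(sR_T^9). \tag{S11}$$

**Upper bound.** For smooth, compactly supported fields $\mathbf A$ and $\mathbf B$, set

$$\mathbf J_0=n\mathbf e_x+\nabla\times\mathbf A,\qquad\mathbf J_1=hn\mathbf e_x-\kappa\mathbf A\times\mathbf r+\nabla\times\mathbf B.$$

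The space $\mathcal K$ is exactly the orthogonal complement of the pairs $(\nabla\times\mathbf A,\,-\kappa\mathbf A\times\mathbf r+\nabla\times\mathbf B)$. By the projection theorem,

$$\inf_{\mathbf A,\mathbf B}\int d^3r\sum_{ij}(L^{-1})_{ij}\,\mathbf J_i\cdot\mathbf J_j=\kappa^2M_h. \tag{S12}$$

Choose fields that nearly attain the infimum, with $\mathbf A/R_T$ and $\mathbf B/R_T$ fixed functions of $\boldsymbol\xi$. At each point, choose $\psi$ to minimize the density of $Q(\psi)$ subject to

$$2\int_kw\,\epsilon^i\,\mathbf v\,\psi=-\mathbf J_i/\kappa .$$

By (S9), the minimum is $\kappa^{-2}$ times the integrand in (S12). The minimizer has the form

$$\psi=-\frac1{\kappa n}\sum_i\mathbf J_i(\mathbf r)\cdot\mathbf Y_i(\mathbf k),$$

with $\mathbf Y_i$ independent of $\mathbf r$ and $\kappa$. Since $C_0$ is bounded, we can replace the $\mathbf Y_i$ by trigonometric polynomials obeying the same finitely many linear constraints, at arbitrarily small relative cost. Thus $Q(\psi)\le(1+\delta)M_h$ for any chosen $\delta>0$.

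The currents satisfy

$$\nabla\cdot\mathbf J_0=\partial_xn,\qquad\nabla\cdot\mathbf J_1+\kappa\,\mathbf r\cdot\mathbf J_0=\bar\epsilon\,\partial_xn.$$

These are precisely the conditions $\int_kw\,\epsilon^j(x-\Lambda\psi)=0$ for $j=0,1$, so (S3) applies.

Moreover, $\kappa\psi$ is a fixed smooth function of $(\boldsymbol\xi,\mathbf k)$, independent of $\boldsymbol\xi$ outside a compact set. Hence $x-\Lambda\psi=O[R_T(1+\xi)]$. Using (S3) for $\xi^2<2\ell$ and the bound $1/s$ outside gives

$$M\le(1+\delta)M_h+O(sR_T^7)+O(R_T^5\ell^{5/2}). \tag{S13}$$

The constants depend on $\delta$, but not on $s$ or $\kappa$.

Under the hypotheses of Result 2, (S11) and (S13) imply $M\simeq M_h$. Also $sM/\chi=O(sR_T^2)\to0$, so Eq. (4) gives Eq. (9). The hypotheses are unchanged when $s$ is multiplied by a constant. The normal-family argument of Sec. C therefore gives the frequency averages.

**High temperature.** The form $Q_0$ lies within a factor $e^{\pm12\beta t}$ of its value at $\beta=0$. Hence $L_{ij}/\beta$ tends to a positive definite matrix, so that $\vartheta\to1$ and $\mathcal L\to0$. The normalized weight $(2/\sqrt\pi)\sqrt y\,e^{-y}$ has mean and variance $3/2$, and the average of $(y-2)^2$ is $7/4$. Dominated convergence gives $\Phi\to\frac13(1+\frac78)=\frac58$. ∎

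## E. Proof of Result 3

In the variable $\boldsymbol\xi$, the operator $C$ and the scalar product divided by $N$ are independent of $\kappa$. The streaming operator is $\Lambda=\Lambda_1/R_T$, with $\Lambda_1$ fixed. For $\phi$ in the domain of $\Lambda_1$,

$$(s+C+\Lambda)^{-1}(s+C)\phi-\phi=-R_T^{-1}(s+C+\Lambda)^{-1}\Lambda_1\phi\to0 .$$

The vectors $(s+C)\phi$ are dense, and all the resolvents are bounded by $1/s$. Therefore

$$\sigma(s)/N\to\langle v_x,(s+C)^{-1}v_x\rangle/N .$$

At each point, Cauchy–Schwarz bounds the density of $\langle v_x,(s+C)^{-1}v_x\rangle$ from below by $(Sn/N)/(s+\Gamma_{\mathbf r})$. Here $\Gamma_{\mathbf r}$ is the ratio of the densities of $Q(v_x)$ and $\langle v_x,v_x\rangle$. It is proportional to $n$ and has density-weighted mean $\Gamma$, so $\Gamma_{\mathbf r}=2^{3/2}\Gamma e^{-\xi^2/2}$. Integrating gives Eq. (10).

As $s\to0$, the integrand in Eq. (10) approaches a step at $\xi^2=2\ln(\Gamma/s)$, which gives the stated growth. Finally, $\sigma(s)$ is the average of $\operatorname{Re}\sigma(\omega)$ with the Poisson weight $s/[\pi(s^2+\omega^2)]$, so it cannot exceed $\sup_\omega\operatorname{Re}\sigma(\omega)$. ∎
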